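\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\mathscr G}
\newcommand{\E}{\mathscr E}
\newcommand{\J}{\mathscr J}
\newcommand{\LL}{\mathscr L}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\ts}{\mathsf s}
\renewcommand{\tt}{\mathsf t}
\newcommand{\tu}{\mathsf u}
\newcommand{\tv}{\mathsf v}
\newcommand{\tw}{\mathsf w}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\tfrac12}

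\begin{document}

\title{A short proof of the KLR presentation of the Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ge Li's theorem that the Brauer algebra $\B_n(\delta)$ over a field of characteristic $0$ is isomorphic to a $\Z$-graded algebra $\G_n(\delta)$ with KLR-like relations. The dimension of $\G_n(\delta)$ is bounded by means of the Jones basic construction, with no straightening algorithm. The printed list of relations needs a few corrections, which we supply. Li's graded cellular basis is recovered afterwards.
\end{abstract}

\maketitle

\section{Introduction}

The algebras $\B_n=\B_n(\delta)$ go back to Brauer's work \cite{Br} on the invariants of the orthogonal and symplectic groups. The group algebra of the symmetric group $\mathfrak S_n$ is both a subalgebra and a quotient of $\B_n$.

Brundan and Kleshchev \cite{BK} graded this group algebra by identifying it with a cyclotomic quotient of an algebra of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro}. Hu and Mathas found a homogeneous cellular basis \cite{HM1} and reproved the isomorphism with seminormal forms \cite{HM2}. In characteristic $0$, Ehrig and Stroppel \cite{ES} graded $\B_n$, and Li \cite{Li} gave it a KLR-like presentation $\G_n=\G_n(\delta)$. More recently, Gao--Rui--Song \cite{GRS}, Gao--Rui--Song--Wu \cite{GRSW} and Brundan--Savage--Webster \cite{BSW} identified cyclotomic Brauer categories with quotients of graded $2$-categories attached to quantum symmetric pairs. Their theorems are much more general, but they concern a different presentation, and we make no use of them.

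Let $R$ be a field of characteristic $0$ and let $\delta\in R$. Our purpose is to prove Li's theorem directly, for all $\delta$ and $n$. Section~\ref{sec:G} defines $\G_n$ by generators $e(\bi)$, $y_k$, $\psi_k$, $\ep_k$ and relations. Read literally, the definition in \cite[\S3.2]{Li} does not give the Brauer algebra. Remark~\ref{rem:corr} lists our corrections and gives two counterexamples to the uncorrected statement. Throughout, $\G_n$ means the corrected algebra.

Li bounds $\dim\G_n$ by an induction over pairs of up-down tableaux which fills \cite[\S\S4--5]{Li}. In Section~\ref{sec:bound} we replace it by the following statement, in which $\E_n$ is the ideal generated by the $\ep_k$.

\begin{THEOREM}\label{A}
We have $\dim\G_n/\E_n\le n!$. For $n\ge2$, the space $\E_n$ is a quotient of $\G_{n-1}\otimes_{\G_{n-2}}\G_{n-1}$.
\end{THEOREM}

If the isomorphism is known for $n-1$ and $n-2$, this tensor product can be computed with Brauer diagrams, and its dimension is at most $(2n-1)!!-n!$. The idea is that of the Jones basic construction, as applied to Brauer algebras by Wenzl \cite{W} and Goodman--Graber \cite{GG}.

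In Section~\ref{sec:gen} we construct generators of $\B_n$, and in Section~\ref{sec:rel} we check that they satisfy the relations of $\G_n$. The generators are Li's, and so is the use of seminormal forms over a deformation ring, which follows \cite{HM2}. The check is shorter here for three reasons. All the correction factors are written in terms of one function. One residue computation gives the signs and the degrees together. The exceptional braid relations are deduced from the other relations. This yields the main result.

\begin{THEOREM}\label{B}
Let $R$ be a field of characteristic $0$ and let $\delta\in R$. Then $\G_n(\delta)\cong\B_n(\delta)$, and this gives $\B_n(\delta)$ a $\Z$-grading.
\end{THEOREM}

No basis of $\G_n$ enters the proof. Once Theorem~\ref{B} is known, Li's basis can be studied with diagrams, as we do in Section~\ref{sec:cell}.

\begin{THEOREM}\label{C}
Li's elements $\psi_{\ts\tt}$ form a graded cellular basis of $\G_n(\delta)$.
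\end{THEOREM}

Besides elementary facts on tableaux and reduced words, we quote only Nazarov's Jucys--Murphy elements and seminormal form for the generic Brauer algebra (Section~\ref{sec:semi}).

\section{Preliminaries}

We write $[X]=1$ if the statement $X$ holds, and $[X]=0$ otherwise.

\subsection{The Brauer algebras}

Let $H(a,b)$ be the $R$-space with basis the Brauer diagrams having $a$ top and $b$ bottom vertices. Each edge is a \emph{top arc}, a \emph{bottom arc} or a \emph{through strand}. The product $DD'$ is formed by stacking $D$ above $D'$ and replacing each closed loop by $\delta$. The algebra $\B_n=H(n,n)$ has dimension $(2n-1)!!$. It is generated by the simple transpositions $s_k$ and the cup-caps $e_k$, for $1\le k<n$. Adding a strand on the right embeds $\B_{n-1}$ in $\B_n$.

The next lemma is known from \cite{GG}. We give a direct proof.

\begin{Lemma}\label{tensor}
For $n\ge2$ we have $\dim\B_{n-1}\otimes_{\B_{n-2}}\B_{n-1}\le(2n-1)!!-n!$.
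\end{Lemma}

\begin{proof}
By moving the last vertex of one row to the other row, we identify the tensor product with $H(n,n-2)\otimes_{\B_{n-2}}H(n-2,n)$. Let $X_p\in H(n,n-2)$ consist of a top arc $p$ and non-crossing through strands. If $p$ is a top arc of a diagram $D$, then $D=X_pD_p$, where $D_p$ is $D$ with $p$ deleted. Every diagram in $H(n,n-2)$ lies in some $X_p\B_{n-2}$. So the tensor product is spanned by the elements $X_p\otimes D_p$, where $D\in\B_n$ is a diagram and $p$ is one of its top arcs.

There are $(2n-1)!!-n!$ diagrams with a top arc, so it suffices to show that $X_p\otimes D_p$ does not depend on $p$. Given two top arcs $p,p'$, write $D=UD'$, where $U\in H(n,n-4)$ consists of $p$, $p'$ and non-crossing through strands. Since $D'$ has a bottom arc, $D'=CY$ with $C\in H(n-4,n-2)$ and $Y\in H(n-2,n)$. Then $X_p\otimes D_p=X_p\otimes(U_pC)Y=UC\otimes Y$, and the same holds for $p'$.
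\end{proof}

\subsection{Combinatorics}

Put $\OO=R[[d]]$, $\F=R((d))$, $c=\frac{\delta-1}2$, $\hat c=c+d$ and
\[
P=(c+\Z)\cup(-c+\Z).
\]
The node in row $r$ and column $l$ has \emph{content} $\hat c+l-r$. A \emph{step} from a partition $\lambda$ adds or removes a node. We identify the step with the content of the node in the first case, and with minus that content in the second. The \emph{residue} of a node or step is its value modulo $d$. Thus a step $\alpha$ of residue $i\in P$ is $i+d$ or $i-d$. It leads to a partition $\lambda+\alpha$, and is undone by the step $-\alpha$.

A \emph{path}, or up-down tableau, is a sequence of steps $\tt=(\alpha_1,\dots,\alpha_n)$ starting from $\emptyset$. Write $\tt_k$ for the partition reached after $k$ steps, and $\bi_\tt\in P^n$ for the residue sequence. A path without removals is a standard tableau, and a standard tableau is determined by its residue sequence. We say that $\tt$ \emph{returns at $k$} if $\alpha_{k+1}=-\alpha_k$. The group $\mathfrak S_n$ acts on sequences from the right by permuting places.

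Put $a_{i,j}=2[i=j]-[i=j+1]-[i=j-1]$, and let $w_\lambda(i)=[i=c]-\sum_ja_{i,j}$, where $j$ runs over the residues of the nodes of $\lambda$, with multiplicity. Then $w_\lambda(i)$ is $1$ if $\lambda$ has an addable node of residue $i$, is $-1$ if it has a removable one, and is $0$ otherwise. For $\bi\in P^n$ and $i=i_k$, define
\begin{align*}
h_k(\bi)&=[i=-c]-[i=c]+\textstyle\sum_{r<k}(a_{i,i_r}-a_{-i,i_r}),\\
g_k(\bi)&=h_k(\bi)+1+[i=-\half]-[i=0],\\
\sigma_k(\bi)&=(-1)^{[i=0]+[i=c]+\sum_{r<k}\left([i_r=i]+[i_r=-i]+[i_r=i-1]+[i_r=1-i]\right)}.
\end{align*}
The contributions of two opposite residues $i_r$ cancel. So if $(i_1,\dots,i_{k-1})$ comes from a path ending at $\lambda$, these numbers depend only on $\lambda$ and $i$. We then write them as $h_\lambda(i)$, $g_\lambda(i)$ and $\sigma_\lambda(i)$. Note that $h_\lambda(i)=w_\lambda(-i)-w_\lambda(i)$.

\begin{Lemma}\label{comb}
Let $\lambda$ be a partition, $i\in P$ and $h=h_\lambda(i)$.
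\begin{enumerate}
\item[(a)] The number of steps from $\lambda$ of residue $-i$, minus the number of residue $i$, is $h$. Suppose there is a step of residue $i$. Then $h\in\{0,-1,-2\}$, and both $i\pm d$ are steps exactly when $h=-2$. There is also a step of residue $-i$ exactly when $h=0$. In that case $w_\lambda(i)=w_\lambda(-i)=\pm1$, the two steps have the same $d$-term, and $i\ne\pm\half$.
\item[(b)] We have $\sigma_\lambda(i)\sigma_\lambda(-i)=(-1)^h$. There is a step of residue $0$ if and only if $\sigma_\lambda(0)=1$, and any step of residue $\pm1$ changes the sign $\sigma_\lambda(0)$.
\item[(c)] In a path $\tt$ we have $\alpha_{k+1}\ne\alpha_k$, and $\alpha_{k+2}=\alpha_k$ forces $\alpha_{k+1}=-\alpha_k$. If $\tt$ does not return at $k$, then $\tt s_k$ is a path unless $\alpha_k-\alpha_{k+1}=\pm1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The step $i+d$ exists when $w_\lambda(i)=1$, and the step $i-d$ exists when $w_\lambda(-i)=-1$. Adjacent diagonals cannot both carry addable nodes, nor both carry removable nodes. This gives (a). For (b), compare exponents modulo $2$; in particular $\sigma_\lambda(0)=-(-1)^{w_\lambda(0)}$. Part (c) is clear from the Young diagram.
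\end{proof}

\subsection{Jucys--Murphy elements and seminormal forms}\label{sec:semi}

Let $\B_n^\OO\subset\B_n^\F$ be the Brauer algebras over $\OO$ and $\F$ with parameter $\delta+2d$, so that $\B_n=\B_n^\OO/d\B_n^\OO$. Nazarov's elements $L_1=\hat c$, $L_{k+1}=s_k-e_k+s_kL_ks_k$ commute with each other \cite{N}. Moreover $L_r$ commutes with $s_k$ and $e_k$ for $r\ne k,k+1$, and
\begin{equation}\label{JM}
L_ks_k-s_kL_{k+1}=s_kL_k-L_{k+1}s_k=e_k-1.
\end{equation}

\begin{Theorem}[{Nazarov \cite[\S3]{N}; see also Rui--Si \cite{RS}}]\label{semi}
The algebra $\B_n^\F$ can be identified with the algebra of matrices $b(\tt,\tu)$, indexed by paths of length $n$ and vanishing unless $\tt_n=\tu_n$, so that the following hold.
\begin{enumerate}
\item[(a)] $L_k$ is diagonal, with entry $\alpha_k$ at $\tt=(\alpha_1,\dots,\alpha_n)$.
\item[(b)] $s_k(\tt,\tu)=e_k(\tt,\tu)=0$ unless $\tt_r=\tu_r$ for all $r\ne k$, and $e_k(\tt,\tu)=0$ unless $\tt$ returns at $k$.
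\item[(c)] If $\tt,\tu,\tv$ return at $k$ and differ only in their $k$th partitions, then $e_k(\tt,\tu)e_k(\tu,\tv)=e_k(\tt,\tv)e_k(\tu,\tu)$ and
\[
e_k(\tt,\tt)=(2\alpha_k+1)\prod_{\beta\ne\alpha_k}\frac{\alpha_k+\beta}{\alpha_k-\beta},
\]
where $\beta$ runs over the steps from $\tt_{k-1}$.
\end{enumerate}
\end{Theorem}

We write $b(\tt)$ for the entries of a diagonal matrix $b$. Put
\[
N(z)=\frac{(1+z)(1-z)}{(-z)\,z}.
\]
If $\tt$ does not return at $k$ and $z=\alpha_k-\alpha_{k+1}$, then \eqref{JM} and $s_k^2=1$ give
\begin{equation}\label{sk}
s_k(\tt,\tt)=-1/z,\qquad s_k(\tt,\tt s_k)\,s_k(\tt s_k,\tt)=N(z).
\end{equation}
Here the last product is read as $0$ if $\tt s_k$ is not a path. If $\tt$ returns at $k$, then $e_k(\tt,\tt)$ is the residue at $u=\alpha_k$ of
\begin{equation}\label{W}
W(u)=\frac{2u+1}{2u}\prod_\beta\frac{u+\beta}{u-\beta}
=\frac{1+2u}{-2u}\cdot\frac{\hat c+u}{\hat c-u}\prod_{r<k}\frac{N(u+\alpha_r)}{N(u-\alpha_r)}.
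\end{equation}
The second equality is also Nazarov's. It follows by induction on $k$: the product of $u-\text{content}$ over the addable nodes, divided by the same product over the removable nodes, is multiplied by $N(u-\gamma)$ when a node of content $\gamma$ is added.

\section{The graded algebras $\G_n(\delta)$}\label{sec:G}

Call $\bi\in P^n$ \emph{$k$-paired} if $i_k+i_{k+1}=0$. Write $\bi\sim_k\bj$ if both sequences are $k$-paired and they agree outside the places $k,k+1$. For $k$-paired $\bi$, with $i=i_k$, put
\[
\zeta_k(\bi)=\begin{cases}
\half(1+\sigma_k(\bi))&\text{if }i=0,\\
\sigma_k(\bi)(1+[i=-\half])&\text{if }i\ne0,\ g_k(\bi)=0,\\
-\sigma_k(\bi)(1+[i=-\half])\sum_{r<k}(a_{i,i_r}+a_{-i,i_r})y_r&\text{if }g_k(\bi)=1,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{Definition}
The $R$-algebra $\G_n$ has generators $e(\bi)$ for $\bi\in P^n$, $y_k$ for $1\le k\le n$, and $\psi_k,\ep_k$ for $1\le k<n$. The relations are as follows. We abbreviate $e=e(\bi)$, $h_k=h_k(\bi)$, $g_k=g_k(\bi)$ and $\sigma_k=\sigma_k(\bi)$.

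\emph{Idempotent relations.} The $e(\bi)$ are orthogonal idempotents with sum $1$, and
\begin{equation}\label{idem}
y_1^{[i_1=c]}e=0,\qquad e(\bi)\ep_ke(\bj)=0\ \text{ unless }\bi\sim_k\bj.
\end{equation}

\emph{Commutation relations.} The $y_r$ commute with each other and with the $e(\bi)$, and $\psi_ke(\bi)=e(\bi s_k)\psi_k$. The elements $\psi_k,\ep_k$ commute with $y_r$ for $r\ne k,k+1$, and with $\psi_r,\ep_r$ for $|r-k|>1$.

\emph{Essential commutation relations.}
\begin{equation}\label{dot}
e(y_k\psi_k-\psi_ky_{k+1})=e(\psi_ky_k-y_{k+1}\psi_k)=e\,\ep_ke(\bi s_k)-[i_k=i_{k+1}]e.
\end{equation}

\emph{Inverse relations.}
\begin{equation}\label{inv}
e\psi_k^2=\begin{cases}
0&\text{if $i_k=i_{k+1}$, or $\bi$ is $k$-paired and $h_k\ne0$,}\\
\pm(y_k-y_{k+1})e&\text{if $i_{k+1}=i_k\pm1$ and $\bi$ is not $k$-paired,}\\
e&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Essential idempotent relations.} For $k$-paired $\bi$,
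\begin{subequations}\label{ess}
\begin{align}
e\ep_ke&=\sigma_ke&&\text{if }g_k\ne\pm1,\ i_k\ne\pm\half,\label{ea}\\
e\ep_ke&=\sigma_k(y_k-y_{k+1})e&&\text{if }g_k=1,\label{eb}\\
(y_k-y_{k+1})e&=2\sigma_ky_ke\ep_ke=2\sigma_ke\ep_key_k&&\text{if }g_k\ne\pm1,\ i_k=\half,\label{ec}\\
e&=\sigma_ke(\ep_ky_k+y_k\ep_k)e&&\text{if }g_k=-1,\label{ed}\\
e(\bj)\ep_ke\ep_ke(\bl)&=\zeta_k(\bi)e(\bj)\ep_ke(\bl)&&\text{if }\bj\sim_k\bi\sim_k\bl,\label{ee}
\end{align}
and, if $g_k\ne\pm1$ and $i_{k-1}=-i_k=\half$,
\begin{equation}\label{ef}
e=e(\sigma_k\ep_k+2\sigma_{k-1}\ep_{k-1}-\ep_{k-1}\ep_k-\ep_k\ep_{k-1})e.
\end{equation}
\end{subequations}

\emph{Untwist relations.} For $k$-paired $\bi$, with $\tau=[h_k=0\text{ and }i_k\ne0,-\half]$,
\begin{equation}\label{untw}
e\psi_k\ep_k=\tau\sigma_ke\ep_k,\qquad\ep_k\psi_ke=\tau\sigma_k\ep_ke.
\end{equation}

\emph{Tangle relations.}
\begin{equation}\label{tan}
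\begin{gathered}
\ep_k\ep_{k-1}\psi_k=\ep_k\psi_{k-1},\qquad\psi_k\ep_{k-1}\ep_k=\psi_{k-1}\ep_k,\\
\ep_k\ep_{k\pm1}\ep_k=\ep_k,\qquad\ep_k(y_k+y_{k+1})=(y_k+y_{k+1})\ep_k=0.
\end{gathered}
\end{equation}

\emph{Braid relations.} Put $\mathcal B=\psi_k\psi_{k-1}\psi_k-\psi_{k-1}\psi_k\psi_{k-1}$ and $e^\circ=e(\bi s_ks_{k-1}s_k)$. According to the triple $(i_{k-1},i_k,i_{k+1})$,
\begin{equation}\label{braid}
e\mathcal B=\begin{cases}
\pm e\ep_k\ep_{k-1}e^\circ&\text{for }(j,i,-i)\text{ with }i\notin\{j,-j\},\ i\mp1\in\{j,-j\},\\
\pm e\ep_{k-1}\ep_ke^\circ&\text{for }(-i,i,j)\text{ with }i\notin\{j,-j\},\ i\mp1\in\{j,-j\},\\
-\sigma_{k-1}e\ep_{k-1}e&\text{for }(i,-i,i)\text{ with }i\ne0,\pm\half,\ h_k=0,\\
\sigma_ke\ep_ke&\text{for }(i,-i,i)\text{ with }i\ne0,\pm\half,\ h_{k-1}=0,\\
\pm e&\text{for }(i,i\pm1,i)\text{ with }i\pm1\ne-i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
When both choices of sign apply, both relations are imposed.
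\end{Definition}

As usual, $\sum e(\bi)$ is understood to be a finite sum. Formally, we fix a finite set $P_0=-P_0\subset P$ containing the residues of all paths of length $n$, and impose $e(\bi)=0$ for $\bi\notin P_0^n$. Theorem~\ref{B} shows that the choice of $P_0$ is immaterial.

The relations are stable under reversal of products, so $\G_n$ has an anti-involution $*$ fixing the generators. From \eqref{tan} we obtain
\begin{equation}\label{tan2}
\psi_k\ep_l=\psi_l\ep_k\ep_l,\qquad\ep_l\psi_k=\ep_l\ep_k\psi_l\qquad(|k-l|=1).
\end{equation}
The degrees, whose consistency is checked in Section~\ref{sec:iso}, are
\begin{equation}\label{deg}
\begin{gathered}
\deg e(\bi)=0,\qquad\deg y_k=2,\qquad\deg e(\bi)\psi_k=-a_{i_k,i_{k+1}},\\
\deg e(\bi)\ep_ke(\bj)=g_k(\bi)+g_k(\bj).
\end{gathered}
\end{equation}

\begin{Remark}\label{rem:corr}
In the notation of \cite{Li}, the sets $P^n_{k,\pm}$ are given by $g_k=\pm1$, and $(-1)^{a_k(\bi)}=\sigma_k(\bi)$ for $k$-paired $\bi$. On residue sequences of paths, $g_k$ is Li's $\deg_k$. Our definition departs from the display in \cite[\S3.2]{Li} in four ways.
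\begin{enumerate}
\item Li takes $P=c+\Z$. For $\delta\notin\Z$ no sequence is then paired, so all $\ep_k$ vanish and the algebra has dimension at most $n!$.
\item We spell out conventions which Li uses tacitly. The element $\ep_k$ changes no residue outside the places $k,k+1$. The element $y_{k-1}$ commutes with $\psi_k$ and $\ep_k$. The relations \eqref{ess} concern only the sequences indicated. Each relation comes with its image under $*$.
\item The signs in \eqref{inv} and \eqref{ef}, and the condition $i\notin\{j,-j\}$ in \eqref{braid}, are those of the lemmas in \cite[\S\S7.3, 7.5]{Li} which verify these relations. They were printed differently in the definition.
\item In the fifth line of \eqref{braid} Li excludes $i=0$, and imposes $e\mathcal B=0$ there. This leaves the algebra too large. Take $\delta=1$ and $n=3$, and send $e(0,1,0)$ to $1$ and all other generators to $0$. With that exclusion this is a representation. Yet the surjection onto $\B_3$ constructed below is still defined, and it kills $e(0,1,0)$. So the dimension exceeds $15$.
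\end{enumerate}
\end{Remark}

\section{An upper bound for the dimension of $\G_n(\delta)$}\label{sec:bound}

In this section we prove Theorem~\ref{A}, using only the relations. For $m\le n$ there is a homomorphism $\G_m\to\G_n$ which sends $e(\bi)$ to the sum of the $e(\bj)$ with $\bj$ beginning with $\bi$, and keeps the other generators. Let $A_m$ be its image, with $\G_0=A_0=R$. Put $1_{k,j}=\sum_{i_k=j}e(\bi)$. Note that $y_n$ and $1_{n,j}$ commute with $A_{n-1}$, while $\psi_{n-1}$ and $\ep_{n-1}$ commute with $A_{n-2}$.

\subsection{The quotient by $\E_n$}

The following argument is modelled on Okounkov--Vershik \cite{OV}. Similar cases occur in \cite[\S4.2]{Li}.

\begin{Proposition}\label{quot}
In $\G_n/\E_n$ all $y_k$ vanish, and $e(\bi)=0$ unless $\bi$ is the residue sequence of a standard tableau. The quotient is spanned by the elements $e(\bi_\ts)\psi_w$ with $\ts$ and $\ts w$ standard. Here $\psi_w$ is the product of the $\psi_k$ along a reduced word for $w$, the choice of which does not matter. Hence $\dim\G_n/\E_n\le n!$.
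\end{Proposition}

\begin{proof}
We work modulo $\E_n$. Suppose $\tt$ and $\tt s_k$ are standard and $\bi$ begins with $\bi_\tt$. Then $e(\bi)\psi_k^2=e(\bi)$ by \eqref{inv}, since $h_k=0$ if $\bi$ is $k$-paired. Such swaps connect all standard tableaux of one shape. So whether $e(\bi)$ vanishes depends on $\tt$ only through its shape.

We prove the first sentence by induction, the case $n=1$ being \eqref{idem}. Thus $y_r=0$ for $r<n$. Suppose that $e=e(\bi)\ne0$. Then $\bi$ consists of a standard residue sequence of some shape $\mu$, followed by $i,j$ with $w_\mu(i)=1$. Write $\psi=\psi_{n-1}$ and $h=h_{n-1}=w_\mu(-i)-1$. We must show that $y_ne=0$, and that a node of residue $j$ can be added next, that is, $w_\mu(j)-a_{i,j}=1$.

\emph{Case 1: $j=i$.} By \eqref{dot}, $e=e\psi y_n$. Hence $\psi e=e\psi^2y_n=0$ and $e=0$. So this case does not occur.

\emph{Case 2: $a_{i,j}=0$.} If $j=-i$ and $h\ne0$, then \eqref{ea} or \eqref{ed} gives $e=0$. Otherwise $e=\psi e(\bi s_{n-1})\psi$. Then $w_\mu(j)=1$ by induction, and $y_ne=\psi y_{n-1}e(\bi s_{n-1})\psi=0$.

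\emph{Case 3: $j=i\pm1$.} Now $w_\mu(j)\ne1$, so $e(\bi s_{n-1})=0$ and $e\psi=0$. Suppose $w_\mu(j)=0$. Then $j$ can be added. Moreover $y_ne=y_{n-1}e=0$, by \eqref{inv} if $j\ne-i$, and by \eqref{eb} or \eqref{ec} if $j=-i$, when $h=-1$.

Suppose instead that $w_\mu(j)=-1$. By the first paragraph we may assume that $\bi$ ends in $j,i,j$. If $j=-i$, then $h=-2$, and \eqref{ed} or \eqref{ef} gives $e=0$. If $j\ne-i$, then $e\psi_{n-2}=0$ by Case~1, and the fifth line of \eqref{braid} gives $e=0$. This completes the induction.

The pattern $(i,i\pm1,i)$ does not occur in a standard residue sequence. So the $\psi_k$ satisfy the braid relations exactly, and each $e(\bi_\ts)\psi_k^2$ is $e(\bi_\ts)$ or $0$. By Tits' solution of the word problem in $\mathfrak S_n$, the elements $e(\bi_\ts)\psi_w$ span. Finally, $e(\bi_\ts)\psi_k=0$ unless $\ts s_k$ is standard. There are $n!$ pairs of standard tableaux of equal shape.
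\end{proof}

\subsection{The ideal $\E_n$}

\begin{Proposition}\label{ideal}
For $n\ge2$ we have $\G_n\ep_{n-1}=A_{n-1}\ep_{n-1}$, $\ep_{n-1}\G_n=\ep_{n-1}A_{n-1}$ and $\E_n=A_{n-1}\ep_{n-1}A_{n-1}$.
\end{Proposition}

\begin{proof}
Write $\psi=\psi_{n-1}$ and $\ep=\ep_{n-1}$. By \eqref{tan}, $\ep$ generates the ideal $\E_n$. In view of $*$, it suffices to show that $M=A_{n-1}\ep$ is a left ideal. We use induction on $n$.

Since $y_n\ep=-y_{n-1}\ep$ and $1_{n,j}\ep=1_{n-1,-j}\ep$, the space $M$ is stable under left multiplication by all $y_r$ and $e(\bi)$. It remains to multiply by $\psi$ and $\ep$. Every element of $\mathfrak S_{n-1}$ has a reduced word containing $s_{n-2}$ at most once. So Proposition~\ref{quot} and the induction hypothesis give
\[
A_{n-1}=A_{n-2}\ep_{n-2}A_{n-2}+A_{n-2}\psi_{n-2}A_{n-2}+\textstyle\sum_jA_{n-2}1_{n-1,j},
\]
where the first two terms are absent if $n=2$. As $A_{n-2}$ commutes with $\psi$ and $\ep$, we need only check that the following six elements lie in $M$:
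\begin{align*}
\psi\,\ep_{n-2}\,\ep&=\psi_{n-2}\ep,&\ep\,\ep_{n-2}\,\ep&=\ep,\\
\psi\,\psi_{n-2}\,\ep&=\psi^2\ep_{n-2}\ep,&\ep\,\psi_{n-2}\,\ep&=\ep\ep_{n-2}\psi\ep,\\
\psi\,1_{n-1,j}\,\ep&=1_{n,j}\psi\ep,&\ep\,1_{n-1,j}\,\ep&=\textstyle\sum_{i_{n-1}=j}\ep e(\bi)\ep.
\end{align*}
The first row is clear. For the left column use \eqref{inv} and \eqref{untw}, and for the last element use \eqref{ee}. The remaining element is, by \eqref{untw}, a linear combination of products $\ep\ep_{n-2}e(\bi)\ep$. Such a product vanishes unless $i_{n-2}=-i_{n-1}=i_n$. In that case it equals $\ep\ep_{n-2}\ep\,e'=e'\ep$, where $e'=e(i_1,\dots,i_{n-2})\in A_{n-2}$.
\end{proof}

The map $a\otimes b\mapsto a\ep_{n-1}b$ is therefore a surjection $\G_{n-1}\otimes_{\G_{n-2}}\G_{n-1}\to\E_n$. This proves Theorem~\ref{A}.

\section{A generating set of $\B_n(\delta)$}\label{sec:gen}

We now define elements of $\B_n^\OO$, using the same names as the generators of $\G_n$.

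Let $\LL$ be the $\OO$-algebra generated by the $L_k$. Each $L_k$ is annihilated by a product of the pairwise comaximal polynomials $(u-i)^2-d^2$. Hence $\LL$ contains the diagonal matrix $e(\bi)$ with entries $[\bi_\tt=\bi]$. Put $y_k=\sum_\bi(L_k-i_k)e(\bi)$. Its entries are $\pm d$, so $y_k^2=d^2$.

\subsection{The correction factors}

For $z\in\OO$, let $\{z\}=z$ if $z$ is a unit, and $\{z\}=1$ otherwise. Define
\[
\theta(z)=\frac{\{1+z\}}{\{-z\}},\qquad
G_\emptyset(z)=\frac1{\{\hat c-z\}},\qquad
G_{\lambda+\alpha}(z)=G_\lambda(z)\,\frac{\theta(z+\alpha)}{\theta(z-\alpha)}.
\]
The factors of opposite steps cancel, so $G_\lambda$ depends only on $\lambda$. Let $p_k$ and $q_k$ be the diagonal matrices with entries
\[
p_k(\tt)=\theta(2z)\,G_{\tt_{k-1}}(z),\qquad q_k(\tt)=G_{\tt_{k-1}}(-z)^{-1},\qquad z=\tfrac12(\alpha_k-\alpha_{k+1}).
\]
These are the elements $P_k$ and $Q_k$ of \cite[\S6.2]{Li}, rewritten. They are units of $\LL$. Indeed, on each $e(\bi)$ they are products of affine forms $\ell(L_1,\dots,L_n)$ with $\ell(\bi)\ne0$ and their inverses. Each such form is invertible in $\LL e(\bi)$ by a geometric series, because $y_r^2=d^2$.

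\begin{Lemma}\label{gauge}
Let $\tt=(\alpha_1,\dots,\alpha_n)$ be a path.
\begin{enumerate}
\item[(a)] If $\tt s_k$ is a path, then $p_k(\tt)q_k(\tt s_k)=\theta(\alpha_k-\alpha_{k+1})$.
\item[(b)] If $\tt$ returns at $k$ and at $k+1$, then $q_k(\tt)p_{k+1}(\tt)=q_{k+1}(\tt)p_k(\tt)=1$.
\item[(c)] If $\tt$ returns at $k$, then $e_k(\tt,\tt)=p_k(\tt)q_k(\tt)\,\sigma_k(\bi_\tt)\,(2y_k(\tt))^{g_k(\bi_\tt)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is immediate. For (b), write $\alpha=\alpha_k$ and $\lambda=\tt_{k-1}$. As $\theta(0)=1$, we have $G_{\lambda+\alpha}(\alpha)=G_\lambda(\alpha)\theta(2\alpha)$ and $\theta(-2\alpha)G_{\lambda+\alpha}(-\alpha)=G_\lambda(-\alpha)$. These are the two assertions.

For (c), write $\alpha_k=i+y$ with $y=\pm d$. Call a linear factor in \eqref{W} \emph{singular} if its value at $u=\alpha_k$ is not a unit. The non-singular factors of the second expression in \eqref{W}, evaluated at $u=\alpha_k$, multiply to $p_k(\tt)q_k(\tt)$. The exponent in the definition of $\sigma_k$ counts the singular factors in which $u$ has a negative coefficient. So the product of the singular factors has leading coefficient $2^m\sigma_k(\bi_\tt)$, where $m=[i=-\half]-[i=0]$. Its zeros and poles can be read from the first expression in \eqref{W}. Hence this product is
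\[
\sigma_k(\bi_\tt)\,(2u-2i)^m\prod_{\beta\equiv-i}(u+\beta)\Big/\prod_{\beta\equiv i}(u-\beta),
\]
where $\beta$ runs over the steps from $\tt_{k-1}$ and congruences are modulo $d$. By Lemma~\ref{comb}(a), every factor other than $u-\alpha_k$ takes the value $2y$ at $u=\alpha_k$. The total exponent of these factors is $m+h_k+1=g_k$.
\end{proof}

\subsection{The generators}

Define $\ep_k=p_k^{-1}e_kq_k^{-1}$, and define $\psi_k\in\B_n^\OO$ by
\[
e(\bi)\psi_k=\begin{cases}
e(\bi)\,p_k^{-1}s_kq_k^{-1}\,e(\bi s_k)&\text{if }i_k\ne i_{k+1},\\
e(\bi)\,(1+L_k-L_{k+1})^{-1}(s_k-1)\,e(\bi)&\text{if }i_k=i_{k+1}\ne0,\\
0&\text{if }i_k=i_{k+1}=0.
\end{cases}
\]
In the second line the inverse is taken in $\LL e(\bi)$. These formulas are compatible with the inclusion $\B_{n-1}^\OO\subset\B_n^\OO$.

The matrix $\ep_k$ has the same support as $e_k$. For $\tt,\tu,\tv$ as in Theorem~\ref{semi}(c), Lemma~\ref{gauge}(c) gives
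\begin{equation}\label{epentries}
\ep_k(\tt,\tu)\ep_k(\tu,\tv)=\ep_k(\tt,\tv)\ep_k(\tu,\tu),\qquad\ep_k(\tt,\tt)=\sigma_k(\bi_\tt)(2y_k(\tt))^{g_k(\bi_\tt)}.
\end{equation}
Next we describe the row of $\psi_k$ at a path $\tt$, with $\bi=\bi_\tt$. Suppose that $\tt$ does not return at $k$. Then $(i_k,i_{k+1})\ne(0,0)$, since there is at most one step of residue $0$ from any partition. By \eqref{sk} and Lemma~\ref{gauge}(a), on such paths
\begin{equation}\label{psi1}
\psi_k=T_k+\frac{[i_k=i_{k+1}]}{y_{k+1}-y_k},\qquad\text{where}\quad T_k(\tt,\tt s_k)=\frac{s_k(\tt,\tt s_k)}{\theta(\alpha_k-\alpha_{k+1})}
\end{equation}
and $T_k$ has no other entries. The fraction is read as $0$ when $i_k\ne i_{k+1}$.

Suppose that $\tt$ returns at $k$. By Lemma~\ref{comb}(a), the row vanishes unless $h_k=0$ and $i_k\ne0$. In that case it has a single entry, at the path $\tu$ obtained by replacing $(\alpha_k,-\alpha_k)$ by $(\beta,-\beta)$, where $\beta$ has residue $-i_k$. Since $\alpha_k+\beta=2y_k(\tt)=2y_k(\tu)$, relation \eqref{JM} gives
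\begin{equation}\label{psi2}
\psi_k(\tt,\tu)=\ep_k(\tt,\tu)/2y_k(\tt).
\end{equation}
We also record, from the definition and Lemma~\ref{comb}(a),(b), that
\begin{equation}\label{null}
e(\bi)\psi_k=0\quad\text{if $\{i_k,i_{k+1}\}$ is $\{0\}$, $\{\half,-\half\}$, $\{0,1\}$ or $\{0,-1\}$.}
\end{equation}

\begin{Proposition}\label{gen}
The images of the $e(\bi)$, $y_k$, $\psi_k$ and $\ep_k$ generate $\B_n$.
\end{Proposition}

\begin{proof}
The subalgebra $S$ that they generate contains the image of $\LL$, and hence the $e_k$. We show that it contains each $e(\bi)s_ke(\bj)$.

If $\bj\ne\bi s_k$, choose $r$ with $i_r\ne j_{r'}$, where $r'=s_k(r)$. On $e(\bi)\B_ne(\bj)$ the operator $b\mapsto L_rb-bL_{r'}$ is a non-zero scalar plus a nilpotent operator, and it preserves $e(\bi)Se(\bj)$. By \eqref{JM} it sends $e(\bi)s_ke(\bj)$ into $S$. So $e(\bi)s_ke(\bj)\in S$.

If $\bj=\bi s_k$, we solve for $e(\bi)s_ke(\bj)$ in the definition of $\psi_k$, unless $i_k=i_{k+1}=0$. In that case $e(\bi)e_ke(\bi)=\sigma_k(\bi)p_kq_ke(\bi)$ is a unit of $\LL e(\bi)$. Now use $e_k=e_ks_k$ to write $e(\bi)e_ke(\bi)=\sum_\bl e(\bi)e_ke(\bl)s_ke(\bi)$. The terms with $\bl\ne\bi$ are already known to lie in $S$.
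\end{proof}

\section{The grading of the Brauer algebras}\label{sec:rel}

In this section we verify the relations of $\G_n$ for the matrices just defined. All of them hold exactly, except for $y_1e=0$ and the case $g_k=1$ of \eqref{ee}. These hold modulo $d\B_n^\OO$, and are not used in verifying the others.

\subsection{Idempotent, commutation, inverse and untwist relations}

We have $y_1=d$, and the other idempotent relations are clear. The elements $\psi_k$ and $\ep_k$ are built from $s_k$, $e_k$ and diagonal matrices whose entries depend only on $\tt_{k-1},\tt_k,\tt_{k+1}$. Such a diagonal matrix commutes with $s_r$ and $e_r$ for $|r-k|>1$, because these change only $\tt_r$. This gives the commutation relations. The last relations of \eqref{tan} hold because $y_k+y_{k+1}$ vanishes on returning paths.

Relation \eqref{dot} is read off entry by entry from \eqref{psi1} and \eqref{psi2}. For $i_k=i_{k+1}=0$ it says that $\ep_k(\tt,\tt)=1$, which follows from \eqref{epentries} and Lemma~\ref{comb}(b).

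For \eqref{inv}, first take a path which does not return at $k$, and put $z=\alpha_k-\alpha_{k+1}$. By \eqref{sk}, $T_k^2$ is diagonal with entry $N(z)/\theta(z)\theta(-z)$. This is the product of the non-unit factors of $N(z)$. It equals $\pm(y_k-y_{k+1})$ if $i_{k+1}=i_k\pm1$, it equals $-(y_k-y_{k+1})^{-2}$ if $i_k=i_{k+1}$, and it equals $1$ otherwise. In the second case the diagonal term of \eqref{psi1} anticommutes with $T_k$, so $\psi_k^2$ vanishes. This proves \eqref{inv} for sequences which are not $k$-paired.

Let $\bi$ be $k$-paired with $e\ne0$. If $h_k\ne0$ or $i_k=0$, then $e\psi_k=0$, as \eqref{inv} and \eqref{untw} require. Otherwise $i_k\ne0,\pm\half$ and $g_k=1$. On non-returning paths, $\psi_k^2=1$ as above, and both sides of \eqref{untw} vanish. For $\tt,\tu$ as in \eqref{psi2}, we have $\ep_k(\tt,\tt)=\ep_k(\tu,\tu)=2\sigma_ky_k(\tt)$ by Lemma~\ref{comb}(b). Then \eqref{epentries} gives $\psi_k(\tt,\tu)\psi_k(\tu,\tt)=1$, and it gives both relations \eqref{untw}.

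\subsection{Tangle relations}

In a product $e_ke_l$ with $|k-l|=1$, the intermediate path returns at both $k$ and $l$. Lemma~\ref{gauge}(b) therefore gives
\begin{equation}\label{zig}
\ep_k\ep_l=p_k^{-1}e_ke_lq_l^{-1},\qquad\ep_k\ep_l\ep_k=p_k^{-1}e_ke_le_kq_k^{-1}=\ep_k.
\end{equation}

When only the places $k-1,k,k+1$ are involved, we number them $1,2,3$ and suppress the other steps. The first $k-2$ steps are preserved by all the matrices concerned. We fix them, and let $\lambda$ be the partition they reach.

Put $D=\ep_2\ep_1\psi_2-\ep_2\psi_1$. Both terms kill $e(\bj)$ unless $j_1+j_3=0$. Suppose that $j_1+j_3=0$. Use \eqref{dot} to move $y_3$ across $\psi_2$ in the first term, and $y_1$ across $\psi_1$ in the second. With \eqref{idem} and \eqref{zig} this gives
\[
\ep_2\ep_1\psi_2(y_1+y_3)e(\bj)=\big([j_2=j_3]\,\ep_2\ep_1-[j_1=j_2]\,\ep_2\big)e(\bj)=\ep_2\psi_1(y_1+y_3)e(\bj).
\]
So $D(L_1+L_3)=0$, and only the columns $\tu=(\beta,\alpha,-\beta)$ of $D$ can be non-zero. Here $\alpha\ne\pm\beta$ by Lemma~\ref{comb}(c), so $\tu$ returns at neither place. In this column, $\ep_2\ep_1\psi_2$ and $e_2e_1s_2$ pass only through $\tv=(\beta,-\beta,\alpha)$, while $\ep_2\psi_1$ and $e_2s_1$ pass only through $\tw=(\alpha,\beta,-\beta)$. Hence
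\[
(\ep_2\ep_1\psi_2)(\tt,\tu)=\frac{(e_2e_1s_2)(\tt,\tu)\,G_\lambda(-\beta)}{p_2(\tt)\,\theta(-\beta-\alpha)},\qquad
(\ep_2\psi_1)(\tt,\tu)=\frac{(e_2s_1)(\tt,\tu)\,G_{\lambda+\alpha}(-\beta)}{p_2(\tt)\,\theta(\alpha-\beta)}.
\]
These agree, by the relation $e_2e_1s_2=e_2s_1$ and the recursion defining $G$. The relation $\psi_2\ep_1\ep_2=\psi_1\ep_2$ is proved in the same way, with rows in place of columns. There the required identity is $\theta(\beta+\alpha)G_\lambda(\beta)=\theta(\beta-\alpha)G_{\lambda+\alpha}(\beta)$.

\subsection{Essential idempotent relations}

Let $\bi$ be $k$-paired and put $i=i_k$. Then $h_k+h_{k+1}=a_{i,-i}-2$. If $e\ne0$, Lemma~\ref{comb}(a) shows that $g_k\in\{0,\pm1\}$. It also shows that the $k$th step is determined by $\tt_{k-1}$ unless $h_k=-2$, and that the path must return at $k$ unless $h_{k+1}=-2$. We apply \eqref{epentries} in each case.

In \eqref{ea} neither $h_k$ nor $h_{k+1}$ is $-2$. So $e\ep_ke$ is diagonal with all entries $\sigma_k$.

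In \eqref{eb} and \eqref{ec} we have $h_k\ne-2$, so $e\ep_ke$ is diagonal. On returning paths its entry is $\sigma_k(2y_k)^{g_k}$, and $y_{k+1}=-y_k$. On the other paths its entry is $0$, and $y_{k+1}=y_k$.

In \eqref{ed} every path returns, and $e\ep_ke$ has $2\times2$ blocks indexed by $y_k=\pm d$. So $e(\ep_ky_k+y_k\ep_k)e$ is diagonal with entries $\sigma_k$.

In \eqref{ef} we have $(h_{k-1},h_k,h_{k+1})=(-1,-2,-1)$ and $g_{k-1}=g_k=0$. The blocks consist of two paths $(\alpha,-\alpha,\alpha)$ and $(\alpha,\beta,-\beta)$. On such a block
\[
X=\sigma_{k-1}e\ep_{k-1}e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
Y=\sigma_ke\ep_ke=\begin{pmatrix}1&b\\b^{-1}&1\end{pmatrix}
\]
for some $b\ne0$. The relation $\ep_k\ep_{k-1}\ep_k=\ep_k$ forces $\sigma_{k-1}\sigma_k=1$. Thus \eqref{ef} is the identity $Y+2X-XY-YX=1$.

For \eqref{ee} we allow $e=0$. At a path $\tt$ with $\tt_{k-1}=\lambda$, \eqref{epentries} shows that the left side is $e(\bj)\ep_ke(\bl)$ multiplied by the scalar
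\[
\sigma_k\sum(2y)^{g_k},\qquad\text{summed over the steps $i+y$ from $\lambda$ of residue $i$.}
\]
We evaluate it by Lemma~\ref{comb}. For $i=0$ it is $\half(1+\sigma_k)$. For $i\ne0$ and $g_k=0$ there are $1+[i=-\half]$ steps. For $g_k=-1$ there are two cancelling terms or none, and for $|g_k|>1$ there are none. For $g_k=1$, either $w_\lambda(i)=w_\lambda(-i)$, or $i=-\half$ and $(w_\lambda(i),w_\lambda(-i))$ is $(1,0)$ or $(0,-1)$. In both cases the scalar is $\sigma_k(1+[i=-\half])\,d\,(w_\lambda(i)+w_\lambda(-i))$, and
\[
d\,(w_\lambda(i)+w_\lambda(-i))=d\,([i=c]+[i=-c])-\textstyle\sum_{r<k}(a_{i,i_r}+a_{-i,i_r})\,y_r(\tt).
\]
The first term on the right contributes an element of $d\B_n^\OO$. This proves \eqref{ee} in $\B_n$.

\subsection{Braid relations}

We again use the places $1,2,3$, with the earlier steps fixed and reaching $\lambda$. Both sides of \eqref{braid} lie in $e\B_n^\F e^\circ$. So we may assume that $e$ and $e^\circ$ are both non-zero on the paths with this initial segment.

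Suppose no two of the steps $(\alpha,\beta,\gamma)$ are opposite. They are then distinct, by Lemma~\ref{comb}(c). So the entry of $s_1s_2s_1=s_2s_1s_2$ between $(\alpha,\beta,\gamma)$ and $(\gamma,\beta,\alpha)$ is a product of three off-diagonal entries, for either word. Dividing by $\theta(\alpha-\beta)\theta(\alpha-\gamma)\theta(\beta-\gamma)$ gives
\begin{equation}\label{TTT}
T_1T_2T_1=T_2T_1T_2\quad\text{on such paths.}
\end{equation}

\emph{Case 1: no two of the three residues have sum $0$.} Here \eqref{psi1} and \eqref{TTT} apply. The residues are not all equal, since the steps are distinct. If they are distinct, then $e\mathcal B=0$. If $i_1=i_2$ or $i_2=i_3$, the two diagonal terms cancel, because $T_k$ interchanges $y_k$ and $y_{k+1}$. If $i_1=i_3$, then $e\mathcal B=e(\psi_2^2-\psi_1^2)/(y_3-y_1)$. By \eqref{inv} this is $\pm e$ for $i_2=i_1\pm1$, and $0$ otherwise.

\smallskip
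In the remaining cases the residues are $i,-i,j$ in some order. Each term of $\mathcal B$ crosses every pair of strands. So $e\mathcal B=0$ whenever two of the residues form one of the sets in \eqref{null}.

\emph{Case 2: $(j,i,-i)$ with $j\ne\pm i$.} Put $h=h_\lambda(i)$ and $\sigma=\sigma_\lambda(i)$. Put also $h'=h_2(\bi)=h+a_{i,j}-a_{-i,j}$ and $\sigma'=\sigma_2(\bi)$. Lemma~\ref{comb}(a) gives $h'\le0\le h$, with both inequalities strict if $i=\pm\half$. As $|h-h'|\le1$, we have $i\ne\pm\half$, and $(h,h')$ is $(0,0)$, $(1,0)$ or $(0,-1)$.

If $(h,h')=(0,0)$, the numbers $w(\pm i)$ are odd both before and after the step of residue $j$. Hence $a_{i,j}=a_{-i,j}=0$ and $\sigma'=\sigma$, and we must show that $e\mathcal B=0$. By \eqref{null} we may assume $i\ne0$. In the other two cases $a_{-i,j}=0$, $i\ne0$ and $j=i\mp1$. Then $-\sigma\sigma'=\pm1$, and we must show that $e\mathcal B=-\sigma\sigma'e\ep_2\ep_1e^\circ$.

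Whenever $h'=0$, relations \eqref{tan2}, \eqref{inv} and \eqref{untw} give
\begin{equation}\label{key}
e\psi_2\psi_1\psi_2\ep_1=e\psi_2\psi_1^2\ep_2\ep_1=e\psi_2\ep_2\ep_1=\sigma'e\ep_2\ep_1.
\end{equation}
\begin{itemize}
\item Let $(h,h')=(0,0)$. Then also $e\psi_1\psi_2\psi_1\ep_1=\sigma e\psi_1\psi_2\ep_1=\sigma e\psi_1^2\ep_2\ep_1=\sigma e\ep_2\ep_1$. So $e\mathcal B\ep_1=0$. By \eqref{eb}, the columns of $e\mathcal B$ at paths returning at $1$ vanish. The other columns vanish by \eqref{TTT}.
\item Let $(h,h')=(1,0)$. Then $\psi_1e^\circ=0$, and $e^\circ=-\sigma e^\circ\ep_1e^\circ$ by \eqref{ea} and Lemma~\ref{comb}(b). Now \eqref{key} gives the claim.
\item Let $(h,h')=(0,-1)$. Then $e\psi_2=0$ and $e=\sigma'e\ep_2e$. The claim follows from $\ep_2\psi_1\psi_2\psi_1e^\circ=\ep_2\ep_1\psi_2^2\psi_1e^\circ=\sigma\ep_2\ep_1e^\circ$.
\end{itemize}

\emph{Case 3: $(-i,i,j)$ with $j\ne\pm i$.} Reverse all the products in Case~2.

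\emph{Case 4: $(i,j,-i)$ with $j\ne\pm i$.} If $i=0$, then $e\mathcal B=0$ by \eqref{null}. This is the required relation, since $e\ne0$ excludes $j=\pm1$ by Lemma~\ref{comb}(b). Let $i\ne0$. Then $h_\lambda(i)=0$ and $i\ne\pm\half$. The values of $h_3$ on the two sequences are $-2\pm(a_{i,j}-a_{-i,j})$, so $a_{i,j}=a_{-i,j}$. If both are $-1$, then $j=0$ and $i=\pm1$, and \eqref{null} applies. If both are $0$, multiply the relation $e(j,i,-i)\mathcal B=0$ of Case~2 by $\psi_1$ on the left and $\psi_2$ on the right. By \eqref{inv} this gives $e\mathcal B=0$.

\emph{Case 5: $j=\pm i$.} By \eqref{null} we may assume $i\ne0,\pm\half$. Two consecutive steps of residue $i$ force $h_\lambda(i)=-2$, and then there is no step of residue $-i$ from $\lambda$. This rules out $(i,i,-i)$ and its reverse, and leaves $(i,-i,i)$, for which $h_1+h_2=-2$. If $h_1=h_2=-1$, then $e\psi_1=e\psi_2=0$.

If $(h_1,h_2)=(-2,0)$, then $e\psi_1=0$, and $e\mathcal B$ equals $X=e\psi_2\psi_1\psi_2$. The middle crossing has equal residues. So \eqref{tan2}, \eqref{inv} and \eqref{dot} give
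\[
X\ep_1=e\psi_2\psi_1^2\ep_2\ep_1=0,\qquad Xy_1\ep_1=e\psi_2(y_2\psi_1-1)\psi_2\ep_1=-e\ep_1.
\]
By \eqref{ed}, $X=\sigma_1X(\ep_1y_1+y_1\ep_1)e=-\sigma_1e\ep_1e$.

If $(h_1,h_2)=(0,-2)$, then $e\mathcal B=-X$ with $X=e\psi_1\psi_2\psi_1$. In the same way $X\ep_2=0$ and $Xy_2\ep_2=-e\psi_1(y_2\psi_2+1)\psi_1\ep_2=-e\ep_2$. Hence $e\mathcal B=\sigma_2e\ep_2e$.

\subsection{Proof of Theorem~\ref{B}}\label{sec:iso}

The relations give homomorphisms $\G_n\to\B_n$ which are compatible with the two towers. They are surjective by Proposition~\ref{gen}. For $n\le1$ both algebras are $R$. For $n\ge2$, induction identifies $\G_{n-1}\otimes_{\G_{n-2}}\G_{n-1}$ with $\B_{n-1}\otimes_{\B_{n-2}}\B_{n-1}$. By Theorem~\ref{A} and Lemma~\ref{tensor},
\[
\dim\G_n\le n!+\big((2n-1)!!-n!\big)=\dim\B_n.
\]
So $\G_n\cong\B_n$.

In particular $e(\bi)=0$ in $\G_n$ unless $\bi$ is the residue sequence of a path, and we may add these equations to the relations. For $k$-paired $\bi$ we have $g_k+g_{k+1}=0$ and $g_k(\bi)+g_k(\bi s_k)=2-a_{i_k,i_{k+1}}$. Inserting a residue $j$ before the residue $i$ raises the value of $g$ at $i$ by $a_{i,j}-a_{-i,j}$. These identities show that all relations are homogeneous for \eqref{deg}, with the following exceptions:
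\begin{itemize}
\item \eqref{inv} and \eqref{untw}, for $k$-paired $\bi$ with $i_k=\pm\half$ and $h_k=0$;
\item \eqref{ea}, \eqref{ec} and \eqref{ef}, with $|g_k|>1$;
\item the first two lines of \eqref{braid}, with $a_{i,j}=0$.
\end{itemize}
In each exception, Lemma~\ref{comb}(a) shows that $e$ or $e^\circ$ does not come from a path, so the relation follows from the added ones. Hence \eqref{deg} defines a grading. \qed

\section{The graded cellular basis}\label{sec:cell}

We identify $\G_n$ with $\B_n$ and prove Theorem~\ref{C}. The induction below resembles the construction of path bases by Enyang and Goodman \cite{EG}.

\subsection{The basis elements}

Let $\J_f$ be the span of the diagrams with at least $f$ top arcs. Put $E_f=\ep_1\ep_3\cdots\ep_{2f-1}$, and let $S\cong\B_{n-2f}$ be spanned by the diagrams on the last $n-2f$ strands. The matrix $e_1e_3\cdots e_{2f-1}$ is supported on the paths with $\tt_2=\tt_4=\dots=\tt_{2f}=\emptyset$. On these paths $p_{2r-1}$ and $q_{2r-1}$ are constant for $r\le f$, while $L_{2f+1}=\hat c$ and $G_{\tt_{2f}}=G_\emptyset$. This has two consequences. First, $E_f$ is a non-zero multiple of $e_1e_3\cdots e_{2f-1}$, so it generates the ideal $\J_f$. Secondly, for $r>2f$ the elements $1_{r,j},y_r,\psi_r,\ep_r$ multiply $E_f$ exactly as the corresponding elements of $S$ with index $r-2f$ do.

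Call a path \emph{$f$-standard} if it consists of $f$ copies of $(\hat c,-\hat c)$ followed by a standard tableau. Proposition~\ref{quot}, applied to $S$, gives:
\begin{itemize}
\item[($\star$)] Modulo $\J_{f+1}$, the space $SE_f$ is spanned by the elements $E_fe(\bi_\tu)\psi_w$, where $w$ permutes the last $n-2f$ places and $\tu,\tu w$ are $f$-standard. The reduced word for $w$ does not matter.
\end{itemize}

Let $\tt$ be a path of length $n$ with $f$ removals and shape $\lambda=\tt_n$. Let $\hat\tt$ be the $f$-standard path which adds the nodes of $\lambda$ in the order in which $\tt$ last added them. Write $\tt'$ for $\tt$ without its last step, and define $\ep_\tt$ recursively, starting from $1$ for the empty path. If the last step is an addition, put $\ep_\tt=\ep_{\tt'}e(\bi_\tt)$. If it removes a node which $\widehat{\tt'}$ last adds at step $a$, put
\begin{equation}\label{rec}
\ep_\tt=e(\bi_{\hat\tt})\,\ep_{2f}\cdots\ep_a\,\psi_{a+1}\cdots\psi_{n-1}\,\ep_{\tt'}\,e(\bi_\tt).
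\end{equation}
Let $\tt^\lambda$ be the $f$-standard path which fills $\lambda$ row by row. Put $E_\lambda=E_fe(\bi_{\tt^\lambda})$, and put $\psi_\tt=\psi_w$, where $w$ is the permutation of the last $n-2f$ places with $\tt^\lambda w=\hat\tt$. For paths $\ts,\tt$ of shape $\lambda$, Li's element \cite[\S4.1]{Li} is
\[
\psi_{\ts\tt}=\ep_\ts^*\psi_\ts^*E_\lambda\psi_\tt\ep_\tt.
\]
Li's degree of $\tt$ can be written as $\deg\tt=\sum g_{\tt_k}(j)$, summed over the steps $k$ which remove a node, $j$ being the residue of that node.

\begin{Lemma}\label{span}
We have $E_f\G_n\subseteq Z:=\J_{f+1}+\sum_\tt SE_f\ep_\tt$, where $\tt$ runs over the paths of length $n$ with $f$ removals.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The space $E_f\G_n$ is spanned by the diagrams with top arcs $\{1,2\},\dots,\{2f-1,2f\}$.

Suppose that the last bottom vertex of such a diagram is on a through strand. Then the diagram lies in $SE_f\G_{n-1}$, and so by induction in $\J_{f+1}+\sum SE_f\ep_{\tt'}$. By ($\star$), $E_f\ep_{\tt'}1_{n,j}\in\J_{f+1}$ unless $\tt'$ extends to a path $\tt$ by adding a node of residue $j$. In that case the element is $E_f\ep_\tt$. So the diagram lies in $Z$. For $f=0$ all other diagrams lie in $\J_1$, and we are done.

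Let $f\ge1$ and put $\Theta=\ep_{2f-1}\ep_{2f}\cdots\ep_{n-1}$. By \eqref{tan} and Proposition~\ref{ideal}, $E_f\G_n=\Theta E_{f-1}\G_{n-1}$. By induction and ($\star$), $E_{f-1}\G_{n-1}$ is spanned by elements $b$ of the following two kinds.

First, $b$ may be a diagram with the top arcs of $E_{f-1}$ and at least one more. By \eqref{zig}, and since $e_{n-1}L_n=-e_{n-1}L_{n-1}$, the element $\Theta b$ is a linear combination of diagrams $e_{2f-1}\cdots e_{n-1}b'$ with $b'$ of the same kind. If the extra arc of $b'$ avoids the vertex $n-1$, this diagram lies in $\J_{f+1}$. Otherwise its last bottom vertex is on a through strand. In both cases it lies in $Z$.

Secondly, $b$ may be $E_{f-1}\psi_w\ep_{\tt'}$, where $\tu w=\widehat{\tt'}$ for some $(f-1)$-standard $\tu$. Suppose the last node of $\tu$ is added by $\widehat{\tt'}$ at step $a$. We may take $\psi_w=\psi_{w'}\psi_{n-2}\cdots\psi_a$, where $\psi_{w'}$ is a word in $\psi_{2f-1},\dots,\psi_{n-3}$. From \eqref{tan2} we get
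\[
\Theta\psi_r=\psi_{r+2}\Theta\quad(2f-1\le r\le n-3),\qquad
\Theta\psi_{n-2}\cdots\psi_a=\ep_{2f-1}\cdots\ep_a\psi_{a+1}\cdots\psi_{n-1}.
\]
Hence $\Theta b\in SE_f\ep_\tt$, where $\tt$ is $\tt'$ followed by the removal of that node. The idempotents in \eqref{rec} are forced here by \eqref{idem}.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

By Lemma~\ref{span} and ($\star$), the space $E_\lambda\G_n$ is spanned modulo $\J_{f+1}$ by the elements $E_\lambda\psi_\tt\ep_\tt$ with $\tt$ of shape $\lambda$. Multiplying on the left by $\ep_\ts^*\psi_\ts^*$, we obtain for every $b\in\G_n$
\[
\psi_{\ts\tt}\,b\equiv\sum_\tv c_\tv\psi_{\ts\tv}\pmod{\J_{f+1}},
\]
with scalars $c_\tv$ independent of $\ts$. Clearly $\psi_{\ts\tt}^*=\psi_{\tt\ts}$.

All $f$-standard paths of one shape are connected by swaps with $\psi_k^2=1$. So ($\star$) gives $\J_f=\sum_\lambda\G_nE_\lambda\G_n+\J_{f+1}$. By the first paragraph and its image under $*$, the $\psi_{\ts\tt}$ with $f$ removals span $\J_f/\J_{f+1}$. Theorem~\ref{semi} shows that there are $\dim\B_n$ pairs $(\ts,\tt)$ in all. So the $\psi_{\ts\tt}$ form a cellular basis, with the shapes ordered by $f$.

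It remains to compute degrees. We have $\deg E_\lambda\psi_\tt=2fg_\emptyset(c)=2\deg\hat\tt$, so it suffices to show that $\deg\ep_\tt=\deg\tt-\deg\hat\tt$. In \eqref{rec}, let $j$ be the residue of the removed node, and let $\nu$ be the partition reached by $\widehat{\tt'}$ after $a-1$ steps. Since $g_k+g_{k+1}=0$ on $k$-paired sequences, the degrees of $\ep_{2f},\dots,\ep_a$ telescope to $g_\nu(j)-g_\emptyset(c)$. The nodes added after step $a$ have residues $l$ with $a_{j,l}=0$, because the removed node is removable. So the crossings have total degree $-\sum_la_{-j,l}=g_\lambda(j)-g_\nu(j)$. The sum $g_\lambda(j)-g_\emptyset(c)$ is exactly the change in $\deg\tt-\deg\hat\tt$ caused by the last step. Hence $\deg\psi_{\ts\tt}=\deg\ts+\deg\tt$. \qed

\end{document}
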